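\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\title{Free rigid $\mathbb{E}_n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{recoll}[thm]{Recollection}
\newtheorem*{ex*}{Example}
\newtheorem*{rmk*}{Remark}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\EE}{\mathbb{E}}
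\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Tang}{\mathrm{Tang}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Fr}{\mathrm{Fr}^{\mathrm{rig}}}
\newcommand{\sli}[1]{\B_{/\!/#1}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coc}{Coc}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\maketitle

\begin{abstract}
For every $1\leq n\leq\infty$, we show that the free rigid $\EE_n$-algebra on a dualizable object of a locally cocomplete $\EE_n$-monoidal $(\infty,2)$-category is an oplax colimit over the category of framed tangles in $\R^n\times[0,1]$, as soon as this colimit exists. This answers a question of Ramzi, who treated the case $n=\infty$ under presentability assumptions. More generally, we describe rigid $\EE_n$-algebras given by generators and relations as partially oplax colimits.

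As an application, we prove that every rigid $\EE_n$-algebra in $\PrL_\st$ embeds in a compactly generated one.
\end{abstract}

\tableofcontents

\section*{Introduction}
Many monoidal categories with duals are not symmetric. Representations of a Hopf algebra form a monoidal category, and representations of a quantum group form a braided one. In the presentable world, the role of such categories is played by the rigid algebras of Gaitsgory and Rozenblyum \cite[Chapter 1, \S 9]{GR}. Their definition only involves adjoints to the unit and the multiplication, so it makes sense for $\EE_n$-algebras in any $\EE_n$-monoidal $(\infty,2)$-category $\B$. This article is about the free ones.

In the commutative case, they were described by Ramzi \cite[Theorem 3.1]{Free}. If $\B$ is weakly $2$-presentably symmetric monoidal, the free rigid commutative algebra on a dualizable object $b$ is the oplax colimit of the $1$-dimensional field theory attached to $b$. In \cite[Remark 0.1]{Free}, Ramzi asks for an $\EE_n$-analogue, with tangles in place of cobordisms. He points to one obstacle: the construction of a monoidal oplax cocone from the field theory of a rigid algebra to the algebra itself.

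We prove this analogue for all $n$, under weaker assumptions. Let $\Tang_n$ be the $\EE_n$-monoidal $(\infty,1)$-category of framed tangles in $\R^n\times[0,1]$. By the tangle hypothesis of Ayala and Francis \cite{AF}, a dualizable object $b\in\B$ determines an $\EE_n$-monoidal functor $F_b:\Tang_n\to\B$. We call $\B$ \emph{locally cocomplete} if its hom categories have small colimits, preserved by composition and tensor product in each variable.

\begin{thm*}[Theorem \ref{thm:main}]
Let $1\leq n\leq\infty$, let $\B$ be a locally cocomplete $\EE_n$-monoidal $(\infty,2)$-category and let $b\in\B$ be dualizable. If
\[\Fr_n(b):=\colim^\oplax_{\Tang_n}F_b\]
exists in $\B$, then it is canonically a rigid $\EE_n$-algebra, and it is free on $b$: for every rigid $\EE_n$-algebra $A$, the anima of algebra maps $\Fr_n(b)\to A$ is equivalent to the anima of left adjoints $b\to A$.
\end{thm*}

For $n=\infty$ this contains Ramzi's theorem. We do not need the hom categories to be presentable, nor $\B$ to have any colimit besides the one in the statement.

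\begin{ex*}
The theorem applies to $\B=\mathrm{Mod}_{\mathcal V}(\PrL)$ for every presentably $\EE_{n+1}$-monoidal $\mathcal V$. The case $n=1$ describes free rigid monoidal $\mathcal V$-linear categories, and the case $n=2$ describes free rigid braided ones.
\end{ex*}

Ramzi also asks whether his methods extend to free constructions with generating morphisms. Our theorem is a special case of a result which allows both generating morphisms and relations. We write $J^+$ for the result of freely adding duals to an $\EE_n$-monoidal category $J$.

\begin{thm*}[Theorem \ref{thm:pres}]
Let $\B$ be as above. Let $F:J\to\B$ be an $\EE_n$-monoidal functor from a small $\EE_n$-monoidal category, with dualizable values, and let $S\subset J$ be a wide monoidal subcategory sent to left adjoints. If the corresponding partially oplax colimit over $J^+$ exists, then it is a rigid $\EE_n$-algebra. It is the universal rigid $\EE_n$-algebra with a monoidal oplax cocone from $F$ that is strict on $S$ and whose legs are left adjoints.
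\end{thm*}

Neither local cocompleteness nor the condition on $S$ can be dropped, see Examples \ref{ex:cat} and \ref{ex:sharp}.

Both theorems rest on one computation. An algebra $A$ has an $\EE_n$-monoidal oplax slice $\sli{A}$, whose objects are the maps $f:b\to A$, and algebra maps from an oplax colimit to $A$ are monoidal functors to this slice. We show that if $A$ is rigid, then $f$ is a dualizable object of $\sli{A}$ exactly when $b$ is dualizable and $f$ is a left adjoint. The universal property is then the tangle hypothesis applied to $\sli{A}$. Since dualizability only depends on the underlying $\EE_1$-structure, all values of $n$ are treated at once.

Relations are what we use to extend \cite[Corollary 4.13]{Free} beyond the commutative case, where pushouts of algebras are no longer tensor products.

\begin{cor*}[Theorem \ref{thm:embed}]
Let $1\leq n\leq\infty$. Every rigid $\EE_n$-algebra in $\PrL_\st$ admits a fully faithful $\EE_n$-algebra map to a compactly generated rigid $\EE_n$-algebra.
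\end{cor*}

\begin{rmk*}
A further question in \cite{Free} concerns higher rigidity in $(\infty,k)$-categories and higher dimensional cobordisms. We prove nothing in that direction.
\end{rmk*}

\subsection*{Relation to other work}
The closest work is \cite{Free}. The shape of the formula comes from there, as do the idea of checking rigidity one leg at a time and the use of a $\mathrm{THH}$-equivalence in the embedding theorem. The proof of freeness in \emph{loc.\ cit.} is different: it exhibits the free algebra as a retract of the colimit, and then studies a universal example. As reported there, Barkan and Steinebrunner had earlier described free symmetric monoidal enriched categories with duals, including some with generating morphisms. For ordinary monoidal categories, freely added duals are studied in \cite{Del,CSV}.

Our computation of duals in $\sli{A}$ has two kinds of precursors. Duals in lax arrow categories and lax slices of symmetric monoidal higher categories are described in \cite[Lemma 2.4]{HSS}, \cite{JFS} and \cite[\S 3.1]{HN}. In ordinary monoidal bicategories, the case $f=\id_A$ is closely related to the autonomous pseudomonoids of Day, McCrudden and Street \cite{DMS}, see also \cite{LF}.

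Neuhauser \cite{Neu} develops the theory of rigid algebras in symmetric monoidal $(\infty,2)$-categories. We reprove two of his basic results for a monoidal ambient category. Finally, Christ, Dyckerhoff and Walde \cite{CDW} prove that lax colimits in locally cocomplete $(\infty,2)$-categories are absolute. We need a partially lax variant of this, for which we give a proof.

\subsection*{Sectionwise outline}
Section \ref{sec:prelim} collects material on adjoints, rigid algebras and partially oplax colimits. In Section \ref{sec:cons} we compute duals in oplax slices and deduce that our colimits are rigid; their algebra structure is built in Appendix \ref{app}. Section \ref{sec:proof} proves the universal properties, Section \ref{sec:calc} computes mapping objects, and Section \ref{sec:embed} proves the embedding theorem.

\subsection*{Conventions}
From now on, ``category'' means $(\infty,1)$-category and ``$2$-category'' means $(\infty,2)$-category. We use \cite{HTT,HA} as references and enlarge the universe when needed.
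\begin{enumerate}
\item We fix $1\leq n\leq\infty$. ``Monoidal'' means $\EE_n$-monoidal and ``algebra'' means $\EE_n$-algebra. Monoidal functors are strong unless called lax. Duals and modules refer to the underlying $\EE_1$-structures, and we suppress associators and unitors.
\item A \emph{right dual} of $x$ is an object $y$ with a coevaluation $\one\to x\otimes y$ and an evaluation $y\otimes x\to\one$ satisfying the triangle identities. Then $x$ is a \emph{left dual} of $y$. An object is \emph{dualizable} if it has all iterated left and right duals. For $n\geq2$, one dual suffices.
\item We write $\Hom$ for hom categories, $\Map$ for mapping anima, and $f^R$ for a right adjoint of $f$. We view the algebras in $\B$ as a $1$-category $\Alg(\B)$, and write $\B^\dbl$ for the $1$-category of dualizable objects and left adjoints.
\item Lax monoidal functors $K\to\Cat$ correspond to monoidal functors $\mathcal E\to K$ that are coCartesian fibrations whose coCartesian edges are closed under tensor products \cite[Theorem 2.1]{MonGro}. We use this without further comment.
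\end{enumerate}

\section{Preliminaries}\label{sec:prelim}
\subsection{Left adjoints}
Recall that by the Yoneda lemma, a $2$-cell $\id\to gf$ is the unit of an adjunction $f\dashv g$ if and only if it exhibits $-\circ g$ as left adjoint to $-\circ f$ on all hom categories. There is a dual criterion for counits, using postcomposition.

\begin{defn}
A $2$-category is \emph{locally cocomplete} if its hom categories have small colimits and composition preserves them in each variable. A $2$-functor is \emph{locally cocontinuous} if it preserves these colimits. A monoidal $2$-category is called locally cocomplete if, in addition, all the $2$-functors $X\otimes-\otimes Y$ are locally cocontinuous.
\end{defn}

\begin{defn}
In a locally cocomplete $2$-category, a family of left adjoints $\iota_\alpha:X_\alpha\to C$ is \emph{generating} if $\id_C$ lies in the closure under small colimits of the maps $v\iota_\alpha^R$, for $v:X_\alpha\to C$.
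\end{defn}

Locally cocontinuous $2$-functors clearly preserve generating families.

\begin{lm}\label{lm:gen}
Let $\iota_\alpha:X_\alpha\to C$ be a generating family.
\begin{enumerate}
\item A map $p:C\to Y$ is a left adjoint if and only if every $p\iota_\alpha$ is.
\item A $2$-cell $\beta$ between maps to $C$ is invertible if and only if every $\iota_\alpha^R\beta$ is.
\end{enumerate}
\end{lm}
\begin{proof}
In both cases only ``if'' needs a proof. For (2), the maps $t:C\to C$ with $t\beta$ invertible are closed under colimits and include all $v\iota_\alpha^R$, hence they include $\id_C$.

For (1), call $t:C\to C$ \emph{good} if there are $t':Y\to C$ and $u:t\to t'p$ such that, for all $z:C\to Z$ and $y:Y\to Z$, the map $\Map(zt',y)\to\Map(zt,yp)$ induced by $u$ is an equivalence. Taking $z=\id$ shows that $t\mapsto t'$ is a partially defined left adjoint to $-\circ p$, and so is functorial. Since each $z\circ-$ preserves colimits, good maps are closed under colimits.

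Let $t=v\iota_\alpha^R$ and $q=p\iota_\alpha$. Take $t'=vq^R$, and for $u$ the composite $v\iota_\alpha^R\to vq^Rp\iota_\alpha\iota_\alpha^R\to vq^Rp$. The induced map is the composite of the adjunction equivalences
\[\Map(zvq^R,y)\simeq\Map(zv,yp\iota_\alpha)\simeq\Map(zv\iota_\alpha^R,yp),\]
so $t$ is good. Therefore $\id_C$ is good, which says that $p$ has a right adjoint.
\end{proof}

\subsection{Rigid algebras}
Let $A$ be an algebra in a monoidal $2$-category $\B$, with unit $\eta$ and multiplication $m$. Let $g:M\to N$ be a map of right $A$-modules which has a right adjoint in $\B$. The mate of its linearity constraint is the \emph{projection map}
\[\mathrm{act}_M\circ(g^R\otimes A)\to g^R\circ\mathrm{act}_N.\]
We call $g$ a \emph{right linear left adjoint} if this map is invertible. By doctrinal adjunction \cite{Kel}, this is equivalent to $g$ being a left adjoint among right $A$-modules in the homotopy bicategory of $\B$. The projection map of a composite is the pasting of the projection maps, and $f\otimes A$ is a right linear left adjoint for every left adjoint $f$. Left linear left adjoints are defined symmetrically.

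\begin{defn}[\cite{GR,Neu}]
The algebra $A$ is \emph{rigid} if $\eta$ is a left adjoint and $m$ is both a right linear and a left linear left adjoint. We write $\Alg^\rig(\B)\subset\Alg(\B)$ for the full subcategory of rigid algebras.
\end{defn}

For $n=\infty$ the two linearity conditions are equivalent, and we recover the definition of \cite{Free}.

\begin{lm}\label{lm:selfdual}
A rigid algebra is its own left and right dual. In particular it is dualizable.
\end{lm}
\begin{proof}
Take $m^R\eta$ as coevaluation and $\eta^Rm$ as evaluation. Right linearity gives
\[(A\otimes\eta^R)(A\otimes m)(m^R\otimes A)(\eta\otimes A)\simeq(A\otimes\eta^R)m^Rm(\eta\otimes A)\simeq(m(A\otimes\eta))^R\simeq\id_A.\]
Left linearity gives the other triangle identity.
\end{proof}

Let $\Tang_n$ be the univalent completion of the monoidal flagged category $\mathrm{Bord}_1^{\mathrm{fr}}(\R^n)$ of \cite{AF}. Its mapping anima are the moduli spaces of tangles in $\R^n\times[0,1]$ with given boundary, equipped with a nullhomotopy of the Gauss map to $\R\mathbb P^n$. For $n=\infty$ it is the oriented $1$-dimensional cobordism category. We write $+$ for the standard point.

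\begin{thm}[\cite{AF}]\label{thm:tangle}
Every object of $\Tang_n$ is dualizable. If every object of a monoidal category $\mathcal C$ is dualizable, then evaluation at $+$ is an equivalence $\Map^\otimes(\Tang_n,\mathcal C)\simeq\mathcal C^\simeq$.
\end{thm}

The dualizable objects of any monoidal category $\mathcal C$ span a monoidal subcategory to which this applies. So in general $\Map^\otimes(\Tang_n,\mathcal C)$ is the anima of dualizable objects of $\mathcal C$.

\begin{lm}\label{lm:plus}
Let $J$ be a small monoidal category. There is a monoidal functor $J\to J^+$, with $J^+$ small, such that for every monoidal $\mathcal C$, restriction identifies $\Map^\otimes(J^+,\mathcal C)$ with the components of $\Map^\otimes(J,\mathcal C)$ consisting of functors with dualizable values. Every object of $J^+$ is dualizable, and is a tensor product of iterated duals of objects of $J$.
\end{lm}
\begin{proof}
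If $J$ is free on one object, the universal property holds for $J^+=\Tang_n$. In general, form a pushout of monoidal categories, attaching a copy of $\Tang_n$ along each object in a set of representatives for $J$. The tensor products of iterated duals of objects of $J$ span a full monoidal subcategory of $J^+$ that is closed under duals. By the universal property, the identity of $J^+$ factors through it.
\end{proof}

\subsection{Oplax colimits}
Let $F:I\to\B$ be a functor from a small category to a $2$-category. An \emph{oplax cocone} with vertex $Z$ is a section $p$ of the coCartesian fibration over $I\op$ classified by $\Hom(F(-),Z)$. It has \emph{legs} $p_i:F(i)\to Z$, and $2$-cells $p_jF(g)\to p_i$ for $g:i\to j$. This is the direction used in \cite{Free}. Let $\Gamma^0(Z)$ be the category of oplax cocones with vertex $Z$.

A \emph{marking} of $I$ is a wide subcategory $S$ containing the equivalences. It is \emph{trivial} if it contains nothing else. A cocone is \emph{$S$-oplax} if its $2$-cells are invertible for $g\in S$. Such cocones span a full subcategory $\Gamma(Z)\subset\Gamma^0(Z)$. We call $\iota\in\Gamma(C)$ an \emph{$S$-oplax colimit} if $\Hom(C,Z)\to\Gamma(Z)$ is an equivalence for all $Z$. The trivial marking gives oplax colimits, and $S=I$ gives ordinary $2$-categorical colimits.

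For the rest of this subsection, we assume that $\B$ is locally cocomplete and that $F(s)$ is a left adjoint for all $s\in S$. A \emph{word} is a composite of maps of the form $F(g)$ for $g\in I$ and $F(s)^R$ for $s\in S$.

\begin{prop}\label{prop:kappa}
For each $i\in I$ there are a cocone $\kappa_i\in\Gamma(F(i))$ and a $2$-cell $\id\to(\kappa_i)_i$ with the following properties.
\begin{enumerate}
\item For all $w:F(i)\to Z$ and $p\in\Gamma(Z)$, the induced map $\Map(w\kappa_i,p)\to\Map(w,p_i)$ is an equivalence.
\item They are preserved by locally cocontinuous $2$-functors.
\item Each leg $(\kappa_i)_j$ lies in the closure under colimits of the words $F(j)\to F(i)$. If $S$ is trivial, then $(\kappa_i)_j\simeq\colim_{g\in\Map_I(j,i)}F(g)$.
\end{enumerate}
\end{prop}
\begin{proof}
The fibration defining $\Gamma^0(Z)$ has cocomplete fibers and colimit-preserving transition functors. Hence colimits in $\Gamma^0(Z)$ are computed legwise, and $\Gamma(Z)$ is closed under them. Relative left Kan extension along $\{i\}\to I\op$ \cite[\S 4.3]{HTT} gives a left adjoint to $p\mapsto p_i$ on $\Gamma^0(Z)$. It sends $w$ to a cocone with legs $\colim_{g\in\Map_I(j,i)}wF(g)$. By this formula, it commutes with postcomposition and with locally cocontinuous $2$-functors. In particular it has the form $w\mapsto w\kappa_i^0$. This settles the case of the trivial marking.

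Now let $s:i\to j$ be in $S$. The functors $R_1p=p_i$ and $R_2p=p_jF(s)$ from $\Gamma^0(Z)$ to $\Hom(F(i),Z)$ have left adjoints
\[L_1w=w\kappa_i^0,\qquad L_2w=wF(s)^R\kappa_j^0.\]
The structure $2$-cell $\phi:R_2\to R_1$ is conjugate to a transformation $L_1\to L_2$. This transformation is $w\mapsto w\sigma_s$, where $\sigma_s:\kappa_i^0\to F(s)^R\kappa_j^0$ corresponds to the $2$-cell
\[\id\to F(s)^RF(s)\to F(s)^R(\kappa_j^0)_jF(s)\to F(s)^R(\kappa_j^0)_i.\]
Thus $\Gamma(Z)$ consists of the objects that are local for all the maps $w\sigma_s$. Call a map of $\Gamma^0(Z)$ \emph{anodyne} if it lies in the strongly saturated class that these generate \cite[\S 5.5.4]{HTT}. Postcomposition and locally cocontinuous $2$-functors preserve colimits and maps of the form $w\sigma_s$, so they preserve anodyne maps. They also preserve $S$-oplax cocones. So (1) and (2) follow once we find an anodyne map $\kappa_i^0\to\kappa_i$ with $\kappa_i$ an $S$-oplax cocone.

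We use a small object argument. For $p\in\Gamma^0(Z)$ and $s\in S$, consider
\[c_s:L_1R_1p\sqcup_{L_1R_2p}L_2R_2p\to L_2R_1p.\]
It is anodyne, by stability under pushouts and two-out-of-three. A map from its source to a cocone $q$ is a commutative square from $\phi_p$ to $\phi_q$, and an extension along $c_s$ is a diagonal filler of this square. In particular, the identity square gives a map from the source of $c_s$ to $p$. Let $p\to p'$ be the pushout of $\coprod_sc_s$ along these maps, where $s$ runs over a set of representatives. It is anodyne, and for every $s$ the square $\phi_p\to\phi_{p'}$ has a diagonal filler. Since $R_1$ and $R_2$ preserve colimits, $\phi$ is invertible on the colimit of $p\to p'\to p''\to\cdots$. Applying this to $p=\kappa_i^0$ defines $\kappa_i$.

Finally, the colimit closures of words are stable under composition. They contain the legs of every $\kappa^0_j$, and so, by induction, the legs of every stage of the construction. This gives (3).
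\end{proof}

\begin{prop}\label{prop:abs}
A cocone $\iota\in\Gamma(C)$ is an $S$-oplax colimit if and only if the following conditions hold:
\begin{enumerate}
\item each leg $\iota_i$ is a left adjoint;
\item each map $\kappa_i\to\iota_i^R\iota$, corresponding to the unit $\id\to\iota_i^R\iota_i$, is an equivalence;
\item the family $(\iota_i)$ is generating.
\end{enumerate}
In particular, such colimits are preserved by all locally cocontinuous $2$-functors.
\end{prop}
\begin{proof}
The functor $\Gamma(Z)\to\prod_i\Hom(F(i),Z)$ is conservative, preserves colimits, and has the left adjoint $(w_i)\mapsto\coprod_iw_i\kappa_i$. So the cocones $w\kappa_i$ generate $\Gamma(Z)$ under colimits \cite[Proposition 4.7.3.14]{HA}.

Suppose $\iota$ is a colimit, and choose $\rho_i:C\to F(i)$ with $\rho_i\iota\simeq\kappa_i$. By Proposition \ref{prop:kappa}(1), the $2$-cell $\id\to\rho_i\iota_i$ induces equivalences $\Map(w\rho_i,t)\simeq\Map(w,t\iota_i)$ for all $w$ and $t$. It is thus the unit of an adjunction $\iota_i\dashv\rho_i$. This proves (1) and (2), and (3) follows from the first paragraph with $Z=C$.

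Conversely, assume the three conditions. The functor $\Psi:\Hom(C,Z)\to\Gamma(Z)$ preserves colimits and sends $w\iota_i^R$ to $w\kappa_i$. It is an equivalence on mapping anima out of these objects, since $\Map(w\iota_i^R,t)$ and $\Map(w\kappa_i,t\iota)$ both identify with $\Map(w,t\iota_i)$. By (3), these objects generate $\Hom(C,Z)$ under colimits, so $\Psi$ is fully faithful. It is essentially surjective by the first paragraph.

The last claim follows from Proposition \ref{prop:kappa}(2).
\end{proof}

\section{The construction}\label{sec:cons}
Let $\B$ be a monoidal $2$-category. Sending a $2$-category to the coCartesian fibration classified by its hom functor preserves finite products. Hence $\Hom:\B\op\times\B\to\Cat$ is lax monoidal on underlying $1$-categories, naturally in $\B$.

\begin{cons}
For $A\in\Alg(\B)$, the functor $\Hom(-,A)$ is lax monoidal. Let $\sli{A}$ be the opposite of its coCartesian unstraightening. This is a monoidal $1$-category with a monoidal projection to $\B$, functorial in $A$.

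Its objects are pairs $(b,f:b\to A)$. The fiber of $\Map((b,f),(b',f'))\to\Map(b,b')$ over $g$ is $\Map(f'g,f)$. The unit is $(\one,\eta)$, and the tensor product is
\[(b,f)\otimes(b',f')=(b\otimes b',f\star f'),\qquad f\star f':=m(f\otimes f').\]
The Cartesian morphisms are those whose $2$-cell is invertible. They are closed under tensor products.
\end{cons}

\begin{defn}
Let $F:I\to\B$ be a monoidal functor from a small monoidal category, and let $S$ be a \emph{monoidal marking}, that is, a marking closed under tensor products. A \emph{monoidal $S$-oplax cocone} with vertex $A$ is a monoidal lift $I\to\sli{A}$ of $F$ that sends $S$ to Cartesian morphisms. We write $\Coc_S(F,A)$ for the anima of these.
\end{defn}

The following is proved in Appendix \ref{app}.

\begin{prop}\label{prop:alg}
Suppose that the $S$-oplax colimit $C$ of $F$ exists and is preserved by all the $2$-functors $X\otimes-\otimes Y$. Then $C$ is canonically an algebra, the colimit cocone is canonically monoidal, and it induces an equivalence
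\[\Map_{\Alg(\B)}(C,A)\simeq\Coc_S(F,A)\]
for every algebra $A$.
\end{prop}

Since $\Alg(\B)\to\B$ is conservative, any monoidal cocone whose underlying cocone is such a colimit has this universal property.

\begin{ex}\label{ex:env}
Let $\Env$ be the free monoidal category on an algebra $r$ \cite[\S 2.2.4]{HA}, with all morphisms marked. An algebra $R$ in $\B$ corresponds to a monoidal functor $F_R:\Env\to\B$, and we claim that $\Coc_{\Env}(F_R,A)\simeq\Map_{\Alg(\B)}(R,A)$.

Indeed, $\Env$ is the category of active maps to $\langle1\rangle$ in $\EE_n^\otimes$, so $r$ is terminal. View $\Env$ as a $2$-category with only invertible $2$-cells. Then $\Env\simeq\Env_{/\!/r}\to\sli{R}$ is a monoidal cocone on $F_R$. As $r$ is terminal, its underlying cocone is a colimit preserved by all $2$-functors.
\end{ex}

We come to the key computation. It needs no assumption on $\B$ or on $A$.

\begin{prop}\label{prop:key}
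An object $(b,f)\in\sli{A}$ has a right dual if and only if $b$ has a right dual and $m(f\otimes A):b\otimes A\to A$ is a right linear left adjoint. Symmetrically, it has a left dual if and only if $b$ has a left dual and $m(A\otimes f)$ is a left linear left adjoint.
\end{prop}
\begin{proof}
The second statement is the first one for the reversed tensor product. Since the projection to $\B$ is monoidal, we may assume that $b$ has a right dual $c$, with coevaluation $\gamma:\one\to b\otimes c$, and look for a coevaluation of $(b,f)$ lying over $\gamma$. For all $u,v\in\B$ we have an equivalence of categories
\[\Hom(c\otimes u,v)\simeq\Hom(u,b\otimes v),\qquad g\mapsto g^\flat:=(b\otimes g)(\gamma\otimes u).\]
Put $\lambda=m(f\otimes A)$. For $t:c\otimes u\to A$, note that $(f\star t)(\gamma\otimes u)\simeq\lambda t^\flat$.

A morphism $(\one,\eta)\to(b,f)\otimes(c,h)$ over $\gamma$ is a $2$-cell $\epsilon:\lambda h^\flat\to\eta$. Right linear maps out of $A$ are the same as maps out of $\one$. So, up to isomorphism, a pair $(h,\epsilon)$ is the same as a right linear map
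\[\rho=(b\otimes m)(h^\flat\otimes A):A\to b\otimes A\]
together with a right linear $2$-cell $\bar\epsilon:\lambda\rho\to\id_A$. For $p:u\to A$, we have $(h\star p)^\flat\simeq\rho p$, and $\epsilon\star p$ identifies with $\bar\epsilon p$.

By the dual of \cite[Lemma 4.6.1.6]{HA}, the morphism $(\gamma,\epsilon)$ is a coevaluation if and only if, for all $(u,p)$ and $(v,q)$, the induced map
\[\Map\big((c,h)\otimes(u,p),(v,q)\big)\to\Map\big((u,p),(b,f)\otimes(v,q)\big)\]
is an equivalence. This map covers the equivalence $g\mapsto g^\flat$. On fibers over $g$, it sends $\alpha:qg\to h\star p$ to the composite of $(f\star\alpha)(\gamma\otimes u)$ with $\epsilon\star p$. Setting $x=(qg)^\flat$, it is therefore the map
\[\Map(x,\rho p)\to\Map(\lambda x,\lambda\rho p)\xrightarrow{\ \bar\epsilon p\ }\Map(\lambda x,p).\]
Every $x:u\to b\otimes A$ occurs, as we see by taking $(v,q)=(A,\id_A)$. Thus $(\gamma,\epsilon)$ is a coevaluation if and only if $\bar\epsilon$ is the counit of an adjunction $\lambda\dashv\rho$ in $\B$.

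If it is, then linearity of $\bar\epsilon$ identifies the projection map of $\lambda$ with the linearity constraint of $\rho$, which is invertible. Conversely, if $\lambda$ is a right linear left adjoint, then its right adjoint and counit are right linear, and they provide a pair $(h,\epsilon)$ as required.
\end{proof}

\begin{cor}\label{cor:dual}
If $A$ is rigid, then $(b,f)\in\sli{A}$ is dualizable if and only if $b$ is dualizable and $f$ is a left adjoint.
\end{cor}
\begin{proof}
If $(b,f)$ has a right dual, then $f\simeq m(f\otimes A)(b\otimes\eta)$ is a composite of left adjoints. The same holds, symmetrically, if it has a left dual. This gives ``only if''.

Suppose that $b$ is dualizable and $f$ is a left adjoint. Then $m(f\otimes A)$ is a composite of right linear left adjoints, and $m(A\otimes f)$ is a composite of left linear ones. So $(b,f)$ has both duals. If $(c,h)$ is either of them, then $c$ is dualizable, and $h$ is a left adjoint by the first paragraph. We can therefore iterate.
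\end{proof}

In particular, $(A,\id_A)$ is dualizable, by Lemma \ref{lm:selfdual}. A map $\phi:A\to A'$ of rigid algebras sends this object to $(A,\phi)\in\sli{A'}$, so $\phi$ is a left adjoint. For symmetric monoidal $\B$ this is part of \cite[Theorem A]{Neu}. We obtain a forgetful functor $U:\Alg^\rig(\B)\to\B^\dbl$.

Proposition \ref{prop:key} also gives a way to recognize rigid algebras.

\begin{prop}\label{prop:crit}
Let $\B$ be locally cocomplete and let $A$ be an algebra whose unit is a left adjoint. Suppose there is a generating family $\iota_\alpha:X_\alpha\to A$ such that each $(X_\alpha,\iota_\alpha)$ is dualizable in $\sli{A}$. Then $A$ is rigid.
\end{prop}
\begin{proof}
The family $\iota_\alpha\otimes A$ is generating for $A\otimes A$, and each $m(\iota_\alpha\otimes A)$ is a right linear left adjoint by Proposition \ref{prop:key}. By Lemma \ref{lm:gen}(1), $m$ is a left adjoint. Let $\beta$ be its projection map as a map of right modules. The projection map of $m(\iota_\alpha\otimes A)$ is the composite of $(\iota_\alpha^R\otimes A)\beta$ with an invertible $2$-cell coming from $\iota_\alpha\otimes A$. So $(\iota_\alpha^R\otimes A)\beta$ is invertible for all $\alpha$, and $\beta$ is invertible by Lemma \ref{lm:gen}(2). Left linearity is symmetric.
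\end{proof}

\begin{thm}\label{thm:isrig}
Let $\B$ be locally cocomplete. Let $F:I\to\B$ be a monoidal functor, where $I$ is small and all its objects are dualizable, and let $S$ be a monoidal marking sent to left adjoints. If the $S$-oplax colimit $C$ of $F$ exists, then Proposition \ref{prop:alg} applies to it, and $C$ is a rigid algebra.
\end{thm}
\begin{proof}
By Proposition \ref{prop:abs}, the colimit is preserved by each $X\otimes-\otimes Y$, so Proposition \ref{prop:alg} applies. By the same proposition, the legs $\iota_i$ form a generating family of left adjoints. The cocone is a monoidal functor $I\to\sli{C}$. Hence the unit of $C$ is the left adjoint $\iota_\one$, and each $(F(i),\iota_i)$ is dualizable. We conclude by Proposition \ref{prop:crit}.
\end{proof}

\section{The proof}\label{sec:proof}
\begin{defn}
A \emph{presentation} in a monoidal $2$-category $\B$ is a triple $(J,S,F)$, where $J$ is a small monoidal category, $S$ is a monoidal marking of $J$, and $F:J\to\B$ is a monoidal functor that has dualizable values and sends $S$ to left adjoints.

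We write $F^+:J^+\to\B$ for the extension given by Lemma \ref{lm:plus}, and $S^+$ for the smallest monoidal marking of $J^+$ containing the image of $S$. Left adjoints are closed under composition and tensor products, so $F^+$ sends $S^+$ to left adjoints.
\end{defn}

\begin{prop}\label{prop:ext}
Let $(J,S,F)$ be a presentation in an arbitrary monoidal $2$-category $\B$, and let $A$ be a rigid algebra. Restriction
\[\Coc_{S^+}(F^+,A)\to\Coc_S(F,A)\]
is an equivalence onto the components consisting of cocones whose legs are left adjoints.
\end{prop}
\begin{proof}
Apply Lemma \ref{lm:plus} to $\sli{A}$ and to $\B$. It shows that monoidal lifts of $F^+$ to $\sli{A}$ are the same as monoidal lifts of $F$ with dualizable values. By Corollary \ref{cor:dual}, these are the lifts whose legs are left adjoints. For any lift of $F^+$, the morphisms of $J^+$ sent to Cartesian morphisms form a monoidal marking. So this marking contains $S^+$ if and only if it contains the image of $S$.
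\end{proof}

Take $J$ free on one object, sent to $A$, and the cocone given by $\id_A$. We obtain the cocone asked for in \cite[Remark 0.1]{Free}, and we see that it is unique.

\begin{thm}\label{thm:pres}
Let $(J,S,F)$ be a presentation in a locally cocomplete monoidal $2$-category $\B$. Suppose that the $S^+$-oplax colimit $C$ of $F^+$ exists. Then $C$ is a rigid algebra, and for every rigid algebra $A$, the colimit cocone induces an equivalence
\[\Map_{\Alg(\B)}(C,A)\simeq\{p\in\Coc_S(F,A)\mid\text{all legs of $p$ are left adjoints}\}.\]
The algebra $C$ and its universal cocone are preserved by every locally cocontinuous monoidal $2$-functor.
\end{thm}
\begin{proof}
Rigidity is Theorem \ref{thm:isrig}. The equivalence is the composite of those in Propositions \ref{prop:alg} and \ref{prop:ext}. A locally cocontinuous monoidal $2$-functor sends the universal cocone to a monoidal cocone, which is again a colimit by Proposition \ref{prop:abs}.
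\end{proof}

We say that $C$ is \emph{presented} by $(J,S,F)$. Note that for rigid $A$, the left adjoints with target $A$ include $\eta$ and are closed under $\star$. So the condition on legs can be checked on objects that generate $J$ under tensor products.

\begin{thm}\label{thm:main}
Let $\B$ be a locally cocomplete monoidal $2$-category and $b\in\B$ a dualizable object, corresponding to $F_b:\Tang_n\to\B$. Suppose that $\Fr_n(b):=\colim^\oplax_{\Tang_n}F_b$ exists. Then it is a rigid algebra, the leg $\iota_+:b\to\Fr_n(b)$ is a left adjoint, and precomposition with $\iota_+$ gives an equivalence
\[\Map_{\Alg(\B)}(\Fr_n(b),A)\simeq\Map_{\B^\dbl}(b,A)\]
for every rigid algebra $A$.
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:pres} to the free monoidal category $J$ on one object, with the trivial marking. Then $J^+=\Tang_n$ and $S^+$ is trivial. A monoidal cocone on $J$ is an object of $\sli{A}$ over $b$, that is, a map $b\to A$.
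\end{proof}

\begin{cor}
Let $\B$ be a locally cocomplete monoidal $2$-category with oplax colimits indexed by $\Tang_n$. Then $U:\Alg^\rig(\B)\to\B^\dbl$ is monadic, with left adjoint $\Fr_n$.
\end{cor}
\begin{proof}
The functor $U$ is conservative, and has a left adjoint by Theorem \ref{thm:main}. Let $A_\bullet$ be a simplicial rigid algebra that is split in $\B^\dbl$, with colimit $A$. Split colimits are preserved by all functors. So $A$ is a $2$-categorical colimit in $\B$, and by \cite[Proposition 3.2.3.1]{HA}, applied to presheaves on $\B$, it underlies the colimit in $\Alg(\B)$.

The legs $\iota_k:A_k\to A$ form a generating family by Proposition \ref{prop:abs}. They are algebra maps, so the unit of $A$ is a left adjoint, and each $(A_k,\iota_k)$ is dualizable as the image of $(A_k,\id)$. By Proposition \ref{prop:crit}, $A$ is rigid. We conclude by the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}.
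\end{proof}

Here are two other presentations. In both, we assume that $\B$ is locally cocomplete and that the colimit exists.

\begin{ex}[A generating morphism]
Let $J$ be free on an object $x$ and a morphism $x\to\one$, with the trivial marking. A presentation is then a dualizable $b$ with an arbitrary map $u:b\to\one$. The oplax colimit over $J^+$ is the universal rigid algebra $A$ with a left adjoint $f:b\to A$ and a $2$-cell $\eta u\to f$. For $\B=\PrL$, $b=\An$ and $u=\id$, it is free on a dualizable object $X$ with a map $\one\to X$.
\end{ex}

\begin{ex}[Adding duals to an algebra]
Let $R$ be an algebra whose underlying object is dualizable and whose unit and multiplication are left adjoints. Then $(\Env,\Env,F_R)$ is a presentation. By Example \ref{ex:env}, it presents the universal rigid algebra receiving an algebra map from $R$ that is a left adjoint.
\end{ex}

We finish by showing that two of the assumptions cannot be removed.

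\begin{ex}\label{ex:cat}
In an arbitrary $\B$, if the oplax colimit of $F_b$ exists and is compatible with tensor products, it still has the correct maps to rigid algebras, by Propositions \ref{prop:alg} and \ref{prop:ext}. But it need not be rigid. For $\B=\Cat$ with the cartesian product and $b=*$, the colimit is $\Tang_n\op$, while the only dualizable object of $\B$ is $*$.
\end{ex}

\begin{ex}\label{ex:sharp}
If $F$ does not send $S$ to left adjoints, there may be no universal rigid algebra at all. Let $\B=\PrL_\st$, and let $J$ be free on one arrow, with all morphisms marked. Send the arrow to $\mathbb S[1/\ell]\otimes-:\Sp\to\Sp$, for a prime $\ell$. A cocone with left adjoint legs and rigid vertex $A$ is a compact object $a\in A$ such that $a[1/\ell]$ is compact.

Suppose that $(A,a)$ is universal. The fiber $a'$ of $a\to a[1/\ell]$ is compact and $a'[1/\ell]=0$, so $\ell^k\cdot\id_{a'}=0$ for some $k$. The object $\mathbb S/\ell^{k+1}\in\Sp$ defines a cocone, and the corresponding map $A\to\Sp$ sends $a'$ to $\mathbb S/\ell^{k+1}$. This is a contradiction, as $\ell^k$ is nonzero on $\pi_0(\mathbb S/\ell^{k+1})$.
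\end{ex}

\section{Some calculations}\label{sec:calc}
We keep the assumptions of Theorem \ref{thm:main}. Propositions \ref{prop:kappa}(3) and \ref{prop:abs} give the following extension of \cite[Corollary 1.30]{Free}.

\begin{cor}\label{cor:maps}
For $X,Y\in\Tang_n$, the legs of $\Fr_n(b)$ satisfy
\[\iota_Y^R\iota_X\simeq\colim_{T\in\Map_{\Tang_n}(X,Y)}F_b(T).\]
In particular, the endomorphism object $\eta^R\eta$ of the unit is the colimit of $F_b(L)$ over the moduli space of framed links $L\subset\R^{n+1}$.
\end{cor}

For $n=2$, the endomorphisms of the unit thus split as a coproduct over isotopy classes of framed links in $\R^3$. For $n=1$, the links disappear.

\begin{cor}
Let $n=1$. For every $k\geq0$, the leg $b^{\otimes k}\to\Fr_1(b)$ is fully faithful, in the sense that the unit of its adjunction is invertible. In particular $\eta^R\eta\simeq\id_\one$, and $b$ embeds in a rigid $\EE_1$-algebra.
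\end{cor}
\begin{proof}
By Corollary \ref{cor:maps}, it suffices to show that the endomorphism anima of $+^{\otimes k}$ in $\Tang_1$ is contractible. The Gauss map of an embedded circle in the plane has degree $\pm2$ in $\R\mathbb P^1$, so a framed planar tangle has no closed component. Framings of a point are indexed by $\pi_1\R\mathbb P^1=\Z$. The two ends of a framed arc that returns to the same side have indices differing by $\pm1$, so no such arc occurs either. What remains is $k$ disjoint arcs crossing the strip. The space of these is contractible, and so is the space of their framings relative to the boundary, because $\Omega^2\R\mathbb P^1$ is contractible.
\end{proof}

\section{Consequences for compact generation}\label{sec:embed}
In this section $\B=\PrL_\st$, which is symmetric monoidal, locally cocomplete, and has all small partially oplax colimits.

\begin{thm}\label{thm:embed}
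Let $C$ be a rigid $\EE_n$-algebra in $\PrL_\st$. There exist a compactly generated rigid $\EE_n$-algebra $D$ and a fully faithful algebra map $\phi:C\to D$.
\end{thm}

We start from the same input as \cite[Corollary 4.13]{Free}. By \cite[Example 4.14]{Dbl}, there are a compactly generated $M$ and a fully faithful left adjoint $a:C\to M$ in $\B$ that induces an equivalence on $\mathrm{THH}$, that is, on symmetric monoidal dimensions. To compare two presented algebras, we will work with arrows.

\begin{recoll}\label{rec:arrow}
There is a symmetric monoidal $2$-category $\B^\to$ whose objects are the morphisms of $\B$, and where $\Hom(\theta_1,\theta_2)$ is the category of triples $(g,g',\theta_2g\to g'\theta_1)$ \cite[\S 2]{HSS}. A morphism is \emph{strict} if its $2$-cell is invertible. We use three facts.
\begin{enumerate}
\item The two projections $\B^\to\to\B$ are symmetric monoidal and jointly detect invertible $2$-cells. Colimits in hom categories are computed componentwise. Hence $\B^\to$ is locally cocomplete, the projections are locally cocontinuous, and strict morphisms are closed under colimits.
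\item A strict morphism whose components are left adjoints is a left adjoint. The $2$-cell of its right adjoint is the mate \cite[Theorem 4.6]{Hau}.
\item A left adjoint $\theta:X\to X'$ between dualizable objects is dualizable in $\B^\to$ \cite[Lemma 2.4]{HSS}. The $2$-cell of its dimension is, by definition, the induced map $\Dim X\to\Dim X'$.
\end{enumerate}
\end{recoll}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
Let $J$ be the free monoidal category on an algebra $r$, an object $d$ and a morphism $e:r\to d$, with all morphisms marked. Its morphisms are generated, under composition and tensor product, by the equivalences, by $e$, and by the unit and multiplication of $r$. So a rigid algebra $R$ with a left adjoint $R\to X$ to a dualizable object defines a presentation. By Example \ref{ex:env}, a monoidal cocone with vertex $A$ is an algebra map $R\to A$ together with an extension of its underlying map to $X$.

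The presentation given by $\id:C\to C$ therefore presents $C$. Let $D$ be the rigid algebra presented by $a:C\to M$. It comes with an algebra map $\phi:C\to D$ and a left adjoint $\psi:M\to D$ such that $\psi a\simeq\phi$.

\emph{Step 1: $D$ is compactly generated.} By Proposition \ref{prop:abs} and Lemma \ref{lm:gen}(2), the right adjoints of the legs $\iota_i$, for $i\in J^+$, are jointly conservative. By Lemma \ref{lm:plus}, each leg is a $\star$-product of legs at iterated duals of $r$ and $d$. The iterated duals of $(C,\phi)$ in $\sli{D}$ are the images of those of $(C,\id)$ in $\sli{C}$. So the legs at iterated duals of $r$ factor through $\phi$, and hence through $\psi$.

It follows that every leg factors through a leg at a tensor product of iterated duals of $d$. The right adjoints of these particular legs are thus jointly conservative. Their sources are tensor products of copies of $M$ and $M^\vee$, which are compactly generated. They are left adjoints in $\B$, so they preserve compact objects. Hence $D$ is compactly generated.

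\emph{Step 2: reduction to words.} Consider the objects $\mathbf r=\id_C$, $\mathbf d=a$ and $\mathbf A=\phi$ of $\B^\to$, and the strict morphism $\mathbf e=(\id_C,a):\mathbf r\to\mathbf d$. By Recollection \ref{rec:arrow}, $\mathbf r$ and $\mathbf A$ are rigid algebras, $\mathbf d$ is dualizable and $\mathbf e$ is a left adjoint. So $\mathbf e$ defines a presentation $\mathbf F:J\to\B^\to$.

The strict morphisms $(\id_C,\phi):\mathbf r\to\mathbf A$ and $(\id_C,\psi):\mathbf d\to\mathbf A$ define a monoidal cocone on $\mathbf F$ whose legs are left adjoints. By Proposition \ref{prop:ext}, it extends to a cocone $\boldsymbol\iota$ on $\mathbf F^+$. By uniqueness of such extensions, the two projections of $\boldsymbol\iota$ are the colimit cocones presenting $C$ and $D$.

By Propositions \ref{prop:kappa}(2) and \ref{prop:abs}, the map $\kappa_r\to\boldsymbol\iota_r^R\boldsymbol\iota$ becomes an equivalence under both projections. It is therefore an equivalence. By Proposition \ref{prop:kappa}(3), $\boldsymbol\iota_r^R\boldsymbol\iota_r$ lies in the colimit closure of the words $\mathbf r\to\mathbf r$. Now $\boldsymbol\iota_r=(\id_C,\phi)$, so the $2$-cell of $\boldsymbol\iota_r^R\boldsymbol\iota_r$ is the unit $\id_C\to\phi^R\phi$. To see that $\phi$ is fully faithful, it thus suffices to show that every word $\mathbf r\to\mathbf r$ is strict.

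\emph{Step 3: words are strict.} This can be checked in the homotopy category $\mathcal H$ of $\B^\to$, which is an ordinary symmetric monoidal category. Let $\mathcal G$ be the category whose objects are formal tensor products of $\mathbf r$, $\mathbf d$ and their duals, and whose morphisms are the morphisms of $\mathcal H$ that can be built by composition and tensor product from:
\begin{itemize}
\item identities, symmetries, evaluations and coevaluations;
\item the map $\mathbf e$, the unit and multiplication of $\mathbf r$, and the right adjoints of these three maps.
\end{itemize}
The functor $\mathcal G\to\mathcal H$ is faithful and symmetric monoidal, and every object of $\mathcal G$ is dualizable. The functor $J\to\mathcal H$ lifts monoidally to $\mathcal G$, and so $J^+\to\mathcal H$ does too, by Lemma \ref{lm:plus}. The morphisms $s$ of $J^+$ such that $\mathbf F^+(s)$ has a right adjoint lying in $\mathcal G$ form a monoidal marking. It contains the generators of $J$, and hence all of $S^+$. Thus every word lies in $\mathcal G$.

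By coherence for compact closed categories \cite{KL,Sel}, a word $\mathbf r\to\mathbf r$ is therefore the value of a string diagram with edges labelled $\mathbf r$ or $\mathbf d$, and this value only depends on the underlying labelled oriented graph. No external edge is labelled $\mathbf d$. So an edge labelled $\mathbf d$ is either a closed loop, or runs from a vertex $\mathbf e$ to a vertex $\mathbf e^R$. Since $a$ is fully faithful, $\mathbf e^R\mathbf e\simeq\id_{\mathbf r}$, and edges of the second kind can be removed.

The word is thus the tensor product of a power of $\Dim(\mathbf d)$ with a diagram involving only $\mathbf r$. The first factor is strict because $a$ is a $\mathrm{THH}$-equivalence. The second is strict because it comes from $\B$ through the diagonal $\B\to\B^\to$.
\end{proof}

\appendix
\section{Oplax colimits of monoidal functors}\label{app}
We prove Proposition \ref{prop:alg}. Put $K=I\op$, and let $\mathcal P=\Fun(K,\Cat)$ with its Day convolution operad structure over $\EE_n$ \cite[\S 2.2.6]{HA}. Its algebras are the lax monoidal functors $K\to\Cat$. A multimorphism $(X_1,\dots,X_k)\to Y$ over an operation $\mu$ of $\EE_n$ is a natural transformation $X_1\boxtimes\dots\boxtimes X_k\to Y\circ\mu$ of functors on $K^k$. Since $\Hom$ is lax monoidal and $F$ is monoidal, we have a map of operads over $\EE_n$
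\[N:\B\to\mathcal P,\qquad NZ=\Hom(F(-),Z).\]
We first express monoidal cocones as maps from a weight.

\begin{lm}\label{lm:weight}
There is an algebra $W$ in $\mathcal P$ with compatible natural equivalences
\[\mathrm{Nat}(W,NZ)\simeq\Gamma(Z),\qquad\Map_{\Alg(\mathcal P)}(W,NA)\simeq\Coc_S(F,A).\]
\end{lm}
\begin{proof}
Let $\mathrm{coCart}\subset\Ar(\Cat)$ be the subcategory of coCartesian fibrations and squares preserving coCartesian edges. By \cite[Theorem 4.5]{GHN}, the inclusion has a left adjoint, which sends $X\to Y$ to the target projection $X\times_Y\Ar(Y)\to Y$ and does not change the base. Both adjoints preserve finite products, so they induce an adjunction on $\EE_n$-monoids.

Apply this to the identity of $K$, and pass to fibers over $K$. We find that $W_0(x)=K_{/x}$ is a lax monoidal functor of $x\in K$, and that algebra maps $W_0\to X$ are the monoidal sections of the unstraightening of $X$. Likewise, $\mathrm{Nat}(W_0,X)$ is the category of all sections. A section $p$ corresponds to the transformation $(u:y\to x)\mapsto u_!p(y)$. So $p$ is coCartesian on $S$ if and only if this transformation inverts the morphisms of each $K_{/x}$ that lie over $S$.

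Since $S$ is monoidal, marking these morphisms lifts $W_0$ to a lax monoidal functor valued in marked categories. Localization of marked categories preserves finite products, and so does its right adjoint. Hence the objectwise localization $W$ of $W_0$ is lax monoidal, and algebra maps out of $W$ are the algebra maps out of $W_0$ that invert the marked morphisms. Taking $X=NZ$ and $X=NA$, and passing to opposite categories in the second case, gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
The colimit cocone is a map $\iota:W\to NC$ exhibiting $C$ as the $W$-weighted colimit of $F$. We claim that for every $k\geq0$, every $k$-ary operation $\mu$ and every $Z$, it induces an equivalence
\begin{equation}\label{eq:power}
\Map\big(\mu(C,\dots,C),Z\big)\simeq\Map\big(W^{\boxtimes k},\Hom(\mu(F(-),\dots,F(-)),Z)\big).
\end{equation}
Indeed, $\mu$ is homotopic to the $k$-fold tensor product with its inputs in some order. The right hand side is an iterated weighted limit. Since each $X\otimes-\otimes Y$ preserves the colimit $C$, we can evaluate it one variable at a time, replacing each $F(-)$ by $C$. As $F$ is monoidal, the right hand side of \eqref{eq:power} is the anima of multimorphisms $(W,\dots,W)\to NZ$ over $\mu$.

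Form the following limit of operads over $\EE_n$, using the algebra $W$ and the map $N$:
\[\mathcal Q^\otimes=\EE_n^\otimes\times_{\mathcal P^\otimes}\Ar(\mathcal P)^\otimes\times_{\mathcal P^\otimes}\B^\otimes.\]
Its colours are the pairs $(Z,W\to NZ)$. Its algebras are the algebras $A$ in $\B$ equipped with an algebra map $W\to NA$. Let $c=(C,\iota)$. The anima of multimorphisms $(c,\dots,c)\to(Z,p)$ over $\mu$ is a fiber of the map \eqref{eq:power}, so it is contractible. Consequently, the anima of morphisms of $\mathcal Q^\otimes$ from $(c,\dots,c)$ to any object, over any given morphism of $\EE_n^\otimes$, is contractible.

The full subcategory of $\mathcal Q^\otimes$ on the tuples $(c,\dots,c)$ therefore maps by an equivalence to $\EE_n^\otimes$. It is closed under inert pushforwards, so the inverse equivalence is an algebra in $\mathcal Q$. This algebra takes values in relatively initial objects, and so it is initial among all sections \cite[Proposition 4.3.2.17]{HTT}.

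We have shown that $C$ has an algebra structure for which $\iota$ is an algebra map, and that $(C,\iota)$ is initial among algebras $A$ with an algebra map $W\to NA$. By Lemma \ref{lm:weight}, this is the required universal property.
\end{proof}

\end{document}
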